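\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\het}{\mathrm{het}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact Total Variation--Hellinger Exponents and Robust Minimax Rates\\
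for Heteroscedastic and Sub-Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best exponent in $H\le \TV^{\gamma-o(1)}$ for two basic classes of Gaussian mixtures. For mixtures over bounded locations and covariances between $I_d$ and $bI_d$, it is the root of $\gamma=\frac12+Z((1-\gamma)K)$, where $Z$ is Jacobi's zeta function and $K$ the complete elliptic integral, both of modulus $1/b$. For location mixtures with $\sigma$-sub-Gaussian priors, it is the value of an extremal problem for subharmonic functions. In this case the inequality is dimension-free, and it improves the power in $H^2\le\TV$ exactly when $\sigma<1$. The same exponents govern the Kullback--Leibler and Fisher divergences. These results answer questions of \citet{jung}. We also find the minimax exponents of density estimation and empirical Bayes regret under Huber contamination $\epsilon=n^{-\beta}$ for every $\beta>0$. One linear program attains them without knowing $\epsilon$. The minimax risk can exceed the sum of the clean risk and the modulus of continuity by a power of $n$.
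\end{abstract}

\section{Introduction}
Let $\phi_{\theta,\Sigma}$ be the density of $N(\theta,\Sigma)$ on $\R^d$, and let $\phi=\phi_{0,I_d}$. Two standard models in density estimation and empirical Bayes are the heteroscedastic mixtures and the location mixtures with sub-Gaussian priors:
\begin{align*}
\F_\het&:=\Big\{\int\phi_{\theta,\Sigma}\,d\pi(\theta,\Sigma):\ |\theta|\le M,\ I_d\preceq\Sigma\preceq bI_d\quad\pi\text{-a.s.}\Big\},&& b>1,\ M\ge0,\\
\F_\sg&:=\Big\{\int\phi(\cdot-\theta)\,d\pi(\theta):\ \int e^{|\theta|^2/(2\sigma^2)}\,d\pi\le A\Big\},&&\sigma>0,\ A>1.
\end{align*}
Here $\pi$ is a probability measure. We ask how large the Hellinger distance $H(f,g)=\{\frac12\int(\sqrt f-\sqrt g)^2\}^{1/2}$ can be on such a class $\F$ when $\TV(f,g)=\frac12\int|f-g|$ is small. That is, we study
\[
\omega(t):=\sup\{H(f,g):f,g\in\F,\ \TV(f,g)\le t\}.
\]
The universal inequality $H^2\le\TV$ gives $\omega(t)\le\sqrt t$. The true size of $\omega$ matters for robust estimation: outliers act in total variation, whereas empirical Bayes regret is controlled by the Hellinger distance \citep{jiang}.

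Most comparisons between divergences concern location mixtures with compactly supported priors. For these, \citet{jia} proved $\KL\asymp H^2$, and \citet{lee} made the constants dimension-free. \citet{chenwu} obtained sharp bounds on regret in terms of $H$. The work closest to ours is \citet{jung}, which shows that $\omega(t)=t^{1-\Theta(1/\log\log(1/t))}$ in the compact case and applies this to Huber's model. That paper leaves open the heteroscedastic case, the sub-Gaussian case, the relation of $\TV$ to the Fisher divergence, and the dependence of the robust risk on the sample size. Without contamination, the Hellinger rate for sub-Gaussian priors is now known to be $(\log n)^d/n$ in squared loss \citep{kim,hundrieser,wang}.

We answer these four questions for $\F_\het$ and $\F_\sg$ at the level of exact exponents. For both classes,
\[
\omega(t)=t^{\gamma+o(1)},
\]
where $\gamma\in[1/2,1)$ does not depend on the dimension. It has a closed form for $\F_\het$, and it undergoes a phase transition at $\sigma=1$ for $\F_\sg$.

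The proofs reduce both problems to potential theory in the plane. On a logarithmic scale, the difference of two mixtures is a subharmonic function, dominated by a convex function that describes their sum. Conversely, every such pair of functions comes from actual mixtures. The reduction accounts for a trade-off: cancellation makes $\TV$ small, but the mass being cancelled enlarges the denominator in $H^2\asymp\int(f-g)^2/(f+g)$.

The reduction can also accommodate sampling error. With $n$ observations and contamination level $\epsilon=n^{-\beta}$, we show that the minimax risk is $n^{-r(\beta)+o(1)}$, where $r(\beta)$ is the value of the same planar problem with a different obstacle. The general lower bound of \citet{cgr} is the larger of the clean risk and $\omega^2(\epsilon)$. It is off by a power of $n$ on an interval of $\beta$, for every $b>1$ and every $\sigma<1$.

Several of our tools have a long history. Weighted polynomial inequalities were recast as potential theory in the work surveyed by \citet{saff}, and complex analysis was used to compute statistical moduli of continuity by \citet{psw}. For dimension-free bounds we rescale F\"ollmer's drift \citep{follmer,lehec} by a complex number; real perturbations of this drift were used by \citet{eldan}. Our examples come from the extension theorem of \citet{ot}.

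\subsection{Paper Organization}
Section~\ref{sec:main} states the inequalities and the reduction, and Section~\ref{sec:sharp} treats sharpness. Section~\ref{sec:app} contains the statistical results. Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendices.

\subsection{Notation}
We write $x_\pm=\max(\pm x,0)$. The letter $\mathsf D$ stands for any one of
\[
H^2(f,g),\qquad \KL(f\|g)=\int f\log\frac fg,\qquad \FI(f\|g)=\int|\nabla\log f-\nabla\log g|^2f .
\]
Unless stated otherwise, $d$ is fixed, and constants $c,C>0$ and $o(1)$ terms may depend on the class. Subharmonic functions may be identically $-\infty$. For a modulus $k\in[0,1)$, $K=K(k)$ and $E=E(k)$ are the complete elliptic integrals of the first and second kind. Jacobi's zeta function is $Z(t)=\int_0^t\operatorname{dn}^2-tE/K$.

\section{Main Results}\label{sec:main}

\begin{theorem}[Heteroscedastic mixtures]\label{thm:het}
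Let $k=1/b$. The equation
\begin{equation}\label{eq:zeta}
\gamma=\tfrac12+Z\big((1-\gamma)K\big)
\end{equation}
has exactly one solution $\gamma_\het(b)$ in $(0,1)$, and $\gamma_\het(b)>1/2$. For every $d\ge1$ and $M\ge0$, the class $\F_\het$ satisfies $\omega(t)=t^{\gamma_\het(b)+o(1)}$ as $t\downarrow0$.
\end{theorem}

\begin{remark}
For example, $\gamma_\het(2)\approx0.566$. Since $Z(t)=\frac{k^2}4\sin2t+O(k^4)$ as $k\to0$, and $Z(t)\to\tanh t$ as $k\to1$,
\[
\gamma_\het(b)=\frac12+\frac{1+o(1)}{4b^2}\quad(b\to\infty),\qquad
\gamma_\het(b)=1-\frac{\log3+o(1)}{\log(1/(b-1))}\quad(b\downarrow1).
\]
Thus any heteroscedasticity turns the subpolynomial loss of \citet{jung} into a polynomial one. Still, no finite $b$ makes $H^2\le\TV$ sharp.
\end{remark}

\begin{theorem}[Sub-Gaussian mixtures]\label{thm:sg}
Let $\gamma=\gamma_\sg(\sigma)$ be defined by \eqref{eq:r} below. There is $C=C(\sigma,A)$ such that, in every dimension and for all distinct $f,g\in\F_\sg$,
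\begin{equation}\label{eq:dimfree}
H(f,g)\le\TV(f,g)^{\gamma}\exp\Big(C\sqrt{\log(e/\TV(f,g))}\Big).
\end{equation}
For every $d\geq1$ we have $\omega(t)=t^{\gamma+o(1)}$. Moreover:
\begin{enumerate}
\item $\gamma=1/2$ if and only if $\sigma\ge1$.
\item As $\sigma\uparrow1$, $\ \gamma-\frac12\asymp(1-\sigma)^2/\log\frac1{1-\sigma}$.
\item For $\sigma<1$ and $\tau=\sqrt{1+\sigma^2}$,
\[
1-\frac{\artanh(\tau/2)}{\artanh(1/\tau)}\le\gamma\le1-\frac{\artanh(1/(2\tau))}{\artanh(1/\tau)}.
\]
\end{enumerate}
\end{theorem}

The bounds in part 3 are close for small $\sigma$; they give $0.815<\gamma_\sg(0.1)<0.818$. The value $\sigma=1$ is also the threshold for $\KL\asymp H^2$ found by \citet{jia}.

Both theorems come from one extremal problem. Set
\begin{align*}
\X&=[0,\infty),&\kappa(\xi)&=\xi_+,&\rho&=1-1/b&&\text{for }\F_\het,\\
\X&=\R,&\kappa(\xi)&=\xi^2,&\rho&=\sigma^2/(1+\sigma^2)&&\text{for }\F_\sg.
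\end{align*}

\begin{definition}[Profile]
A \emph{profile} is a triple $(U,w,D)$, with $U$ subharmonic on $\C$, $w$ convex on $\R$ and $D\ge0$, such that
\[
0\le w\le\rho D\kappa,\qquad U(\zeta)\le w(\Re\zeta)\quad(\zeta\in\C).
\]
On $\X$ put $u:=U-D\kappa$ and $s:=w-D\kappa$. The \emph{cost} of the profile is
\[
\ell:=s(1)-2u(1)=D+w(1)-2U(1).
\]
The profile is \emph{$\beta$-admissible} if $u\le\max\{-\beta,(s-1)/2\}$ on $\X$. For $\beta>0$ define
\begin{equation}\label{eq:r}
r(\beta):=\inf\{\ell:\text{the profile is $\beta$-admissible}\},\qquad\gamma:=r(1/2).
\end{equation}
\end{definition}

To interpret this, let $L$ be large and follow the line through a point $x_0$ with $|x_0|^2=2DL$. Parametrize it by $\xi x_0$ for $\F_\sg$, and by $\pm\sqrt\xi\,x_0$ for $\F_\het$. Along it, $|f-g|\approx e^{Lu}$ and $f+g\approx e^{Ls}$, so $e^{-L\ell}$ is the Hellinger integrand at $x_0$. With $n=e^L$, admissibility says that $|f-g|$ is hidden at each point either by contamination $n^{-\beta}$ or by sampling noise $\sqrt{(f+g)/n}$.

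Profiles form a convex cone, and $u\le s\le0$. For $\beta\le1/2$, admissibility just means $u\le-\beta$. By scaling,
\begin{equation}\label{eq:hom}
2\gamma=\inf\{\ell/T:\ T>0,\ u\le-T\text{ on }\X\}.
\end{equation}
We always have $\ell\ge-u(1)$, and the constant profile $(-\frac12,0,0)$ is admissible with cost $1$. Hence
\begin{equation}\label{eq:trivial}
\min(\beta,1)\le r(\beta)\le\min(2\gamma\beta,1),\qquad r(\beta)=2\gamma\beta\quad\text{for }\beta\le1/2 .
\end{equation}

\begin{theorem}[Reduction to the plane]\label{thm:red}
For either class and each $\mathsf D\in\{H^2,\KL,\FI\}$,
\[
\sup\{\mathsf D(f,g):f,g\in\F,\ \TV(f,g)\le t\}=t^{2\gamma+o(1)}\qquad(t\downarrow0).
\]
\end{theorem}

The upper bound is a special case of the next proposition, proved in Appendix~\ref{app:upper}. Appendices~\ref{app:het} and~\ref{app:sg} compute and bound $\gamma$.

\begin{proposition}\label{prop:upper}
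Fix $\beta>0$. Let $L\to\infty$, and let $f,g\in\F$ depend on $L$. Put $F=f-g$ and $S=(f+g)/2$. Suppose that, uniformly over axis-parallel boxes $B$,
\begin{equation}\label{eq:box}
\Big|\int_BF\Big|\le e^{o(L)}\Big\{e^{-\beta L}+e^{-L/2}\Big(\int_BS\Big)^{1/2}\Big\}.
\end{equation}
Then $\mathsf D(f,g)\le e^{-r(\beta)L+o(L)}$.
\end{proposition}

Restriction to a line costs factors that depend on $d$. For \eqref{eq:dimfree} we use a random line instead.

\begin{proof}[Proof of \eqref{eq:dimfree}]
Constants here depend only on $(\sigma,A)$. Let $\pi,\pi'$ be the priors, $\bar\pi=(\pi+\pi')/2$, and $t=\TV(f,g)$. Put
\[
a(z)=\frac12\int e^{\theta^\top z-|\theta|^2/2}\,d(\pi-\pi'),\qquad G(x)=\int e^{\theta^\top x-|\theta|^2/2}\,d\bar\pi .
\]
Then $a$ is entire, $\log G$ is convex, $|a(z)|\le G(\Re z)\le Ae^{\rho|\Re z|^2/2}$ and $\int|a|\phi=t$. The quantity $J:=\int a^2\phi/G$ satisfies $H^2\le J$, and $J\geq t^2$ by Cauchy--Schwarz. Let $\nu$ be the probability density $a^2\phi/(GJ)$. It has Gaussian tails, and $D:=\KL(\nu\|\phi)<\infty$.

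We use two facts \citep{follmer,lehec}. For a Brownian motion $B$ and any adapted drift $v$, the law of $B_1+\int_0^1v$ has relative entropy at most $\frac12\E\int_0^1|v|^2$ with respect to $\phi$. On a suitable probability space, there is a drift for which this law is $\nu$ and equality holds. Take that drift and put $Y=\int_0^1v$. Then $\E|Y|^2\le2D$, and $B_1+\xi Y$ has relative entropy at most $D\xi^2$ for every real $\xi$. Define
\[
U_0(\zeta)=\E\log|a(B_1+\zeta Y)|,\qquad w_0(\xi)=\E\log G(B_1+\xi Y).
\]
The integrands are subharmonic and convex, respectively, with locally uniform integrable upper bounds. So $U_0$ is subharmonic, $w_0$ is convex, and $U_0(\zeta)\le w_0(\Re\zeta)$. By the definition of $D$,
\[
\log J=2U_0(1)-w_0(1)-D .
\]
Minkowski's inequality and $1/\rho-1=1/\sigma^2$ give $(\int G^{1/\rho}\phi)^\rho\le A$. Apply the entropy inequality $\E_\mu\psi\le\log\int e^\psi\phi+\KL(\mu\|\phi)$ to $\psi=\log|a|$ and $\psi=\rho^{-1}\log G$. For real $\xi$, it yields
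\[
U_0(\xi)\le\log t+D\xi^2,\qquad w_0(\xi)\le\log A+\rho D\xi^2 .
\]
Therefore $(U_0-\log A,\ (w_0-\log A)_+,\ D)$ is a profile with $u\le\log t$. By \eqref{eq:hom},
\[
\log J\le2\gamma\log t+2\log A+w_0(1)_- .
\]
Jensen's inequality gives $\int|\theta|^2d\bar\pi\le2\sigma^2\log A$ and $\log G(x)\ge x^\top\!\int\theta\,d\bar\pi-C$. Hence $w_0(1)_-\le C(1+\sqrt D)$. Finally,
\[
2\log t\le\log J\le w_0(1)-D\le\log A-(1-\rho)D,
\]
so $D\le C\log(e/t)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
Every profile is realized by a pair of mixtures, including the profiles that are not known explicitly.

\begin{proposition}[Realization]\label{prop:real}
Take a $\beta$-admissible profile of finite cost $\ell$, and let $\delta>0$. For all large $L$ there are $f_0,f_1\in\F$ and a decomposition $f_1-f_0=F_1+F_2$ such that
\[
f_0\ge\phi/2,\qquad f_0/2\le f_1\le2f_0,\qquad\int|F_1|\le e^{-(\beta+\delta)L},\qquad\int\frac{F_2^2}{f_0}\le e^{-(1+\delta)L}.
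\]
Moreover, $\mathsf D(f_0,f_1)\ge e^{-(\ell+C\delta)L}$ for all three divergences, where $C$ depends only on $\rho$.
\end{proposition}

The proof is in Appendix~\ref{app:real}. We choose an entire function of size $e^{LU}$ and invert its Laplace transform along vertical lines. The constraint $U\le w$ says exactly that the resulting signed measure is small enough to be a difference of two priors in the class.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Take $\beta=1/2$ and $L=2\log(1/t)$. If $\TV(f,g)\le t$, then \eqref{eq:box} holds, which gives the upper bound. The pair in Proposition~\ref{prop:real} has $\TV\le e^{-L/2}=t$ by Cauchy--Schwarz. Let $\ell\downarrow\gamma$ and $\delta\downarrow0$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Robust Density Estimation and Empirical Bayes}
In the model of \citet{huber}, we observe $n$ independent draws from $P=(1-\epsilon)P_f+\epsilon Q$, with $f\in\F$ and $Q$ arbitrary. Write
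\[
\mathcal R_n(\epsilon):=\inf_{\hat f}\sup_{f\in\F,\,Q}\E\,\mathsf D(f,\hat f).
\]
For $\F_\sg$, Tweedie's formula identifies $\FI(f\|\hat f)$ with the regret of the empirical Bayes rule $x+\nabla\log\hat f(x)$.

Combining a total variation bound with Theorem~\ref{thm:red}, in the manner of \citet{jung}, gives only $(\epsilon^2+1/n)^{\gamma-o(1)}$. To do better we use that sampling noise is smaller where the density is small.

Let $\F_n\subset\F$ consist of the mixtures whose priors live on a finite grid. For $\F_\het$ the grid is a $1/n$-net of the parameter set, and for $\F_\sg$ it is $n^{-1}\mathbb Z^d\cap[-\log n,\log n]^d$. Let $\mathcal B_n$ be the boxes with corners in $n^{-1}\mathbb Z^d\cap[-n,n]^d$. With $P_n$ the empirical measure and $\tau_n=(\log n)/\sqrt n$, define
\begin{equation}\label{eq:lp}
\hat f\in\argmin_{g\in\F_n}\ \max_{B\in\mathcal B_n}\Big\{\Big|\int_Bg-P_n(B)\Big|-2\tau_n\sqrt{P_n(B)}\Big\}.
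\end{equation}
This is a linear program of size polynomial in $n$, and it does not involve $\epsilon$. It is a minimum distance estimator in the tradition of \citet{yatracos}; see \citet{compton} for other such estimators designed for Hellinger loss.

\begin{theorem}[Minimax exponent]\label{thm:minimax}
For either class, each $\mathsf D\in\{H^2,\KL,\FI\}$ and every $\beta>0$,
\[
\mathcal R_n(n^{-\beta})=n^{-r(\beta)+o(1)}.
\]
The estimator \eqref{eq:lp} attains this rate for all $\beta$ and all three losses. For $\FI$, the lower bound remains true if $\nabla\log\hat f$ is replaced by an arbitrary estimated vector field. In particular, the minimax empirical Bayes regret over $\F_\sg$ is $n^{-r(\beta)+o(1)}$.
\end{theorem}

\subsection{Interaction between Sampling and Contamination}
The clean risk is $n^{-1+o(1)}$, so the lower bound of \citet{cgr} has exponent $\min(2\gamma\beta,1)$. The next theorem compares it with the truth.

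\begin{theorem}[The two errors do not add]\label{thm:inter}\
\begin{enumerate}
\item For $\F_\het$, let $k_*=(2/b-1)_+$ and
\[
\beta_*:=\frac12+\frac{1}{2\{1+K(k_*)-E(k_*)\}} .
\]
Then
\[
r(\beta)\ \begin{cases}=2\gamma\beta,&\beta\le1/2,\\ <\min(2\gamma\beta,1),&1/2<\beta<\beta_*,\\ =1,&\beta\ge\beta_*.\end{cases}
\]
\item For $\F_\sg$ with $\sigma\ge1$, $r(\beta)=\min(\beta,1)$. If $\sigma<1$, then $r(\beta)<\min(2\gamma\beta,1)$ on an open interval containing $1/(2\gamma)$.
\end{enumerate}
\end{theorem}

For example, if $b\ge2$ then $\beta_*=1$. In that case $n^\delta$ outliers, for any $\delta>0$, degrade the clean rate by a power of $n$, even when $\omega^2(\epsilon)\ll1/n$. The reason is that a perturbation can hide under sampling noise in the bulk and under contamination in the tails. It can then be larger further out than either source of error alone would permit.

Interactions between $n$ and $\epsilon$ are known for smooth contamination \citep{liu} and for high-dimensional testing \citep{canonne}. Here one arises in estimation over a convex model, with arbitrary contamination, already for $d=1$. Both theorems of this section are proved in Appendix~\ref{app:app}.

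\section{Discussion}\label{sec:disc}
Our results identify exponents and leave the subpolynomial factors open. The numbers $\gamma_\sg(\sigma)$ for $\sigma<1$, and $r(\beta)$ in the intermediate range, are characterized by \eqref{eq:r}, but we have no closed form for them. Inequality \eqref{eq:dimfree} is dimension-free, whereas Theorem~\ref{thm:minimax} concerns fixed $d$. It would be useful to know the minimax rate when $d$ grows, and whether one estimator can adapt to $b$ or $\sigma$.

\appendix

\section{Proof of the Main Results}

\subsection{Preliminaries: Mixtures and Subharmonic Functions}

\begin{lemma}\label{lem:basic}
Uniformly over $f\in\F$, the derivatives of $f$ of any fixed order are bounded, and
\[
ce^{-C|x|^2}\le f(x)\le Ce^{-c|x|^2},\qquad|\nabla\log f(x)|\le C(1+|x|).
\]
For $f,g\in\F$, with $F=f-g$ and $S=(f+g)/2$,
\[
\mathsf D(f,g)\le C\int(1+|x|^2)\frac{F^2+|\nabla F|^2}{S}.
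\]
In particular, $\mathsf D$ is bounded on $\F\times\F$.
\end{lemma}
\begin{proof}
The first assertions are immediate for $\F_\het$. For $\F_\sg$, Jensen's inequality and $\theta^\top x\le|\theta|^2/(2\rho)+\rho|x|^2/2$ give
\begin{equation}\label{eq:env}
e^{-C(1+|x|)}\le f(x)/\phi(x)\le Ae^{\rho|x|^2/2}.
\end{equation}
So the posterior mean of $e^{|\theta|^2/(2\sigma^2)}$ given $x$ is at most $e^{C(1+|x|^2)}$. Hence the posterior mean of $|\theta|$ is at most $C(1+|x|)$, which bounds the score.

For $H^2$, use $(\sqrt f-\sqrt g)^2\le F^2/(2S)$. On $\{g\ge S/2\}$, use
\[
f\log(f/g)-F\le F^2/g,\qquad\nabla\log f-\nabla\log g=(\nabla F-F\nabla\log f)/g .
\]
Elsewhere $F\ge S$, and both $f\log(f/g)-F$ and the Fisher integrand are at most $C(1+|x|^2)S$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $U_j$ be subharmonic on $\C$ and locally uniformly bounded above. The upper semicontinuous regularization $U$ of $\limsup U_j$ is subharmonic. If $m$ is continuous and $U_j\le m+o(1)$ locally uniformly on $\X$, then $U\le m$ on $\X$.
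\end{lemma}
\begin{proof}
The first claim is the Brelot--Cartan theorem \citep[Section~3.4]{ransford}. Fix $\xi\in\X$ and a segment $I\subset\X$ containing $\xi$ on which $m\le m(\xi)+\delta$. Take a disc around $I$, and let $W$ be the harmonic measure of $I$ in the disc minus $I$. It extends continuously by $1$ on $I$. The maximum principle gives
\[
U_j\le(m(\xi)+\delta+o(1))W+C(1-W).
\]
The limit of the right side is continuous, so $U(\xi)\le m(\xi)+\delta$.
\end{proof}

Let $\Lambda$ be the harmonic function on the upper half of the unit disc with boundary values $|z|$. The difference between $\Lambda$ and $\Re z-\frac2\pi\Im(z\log z)$ is bounded and vanishes on the diameter. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(z)=\tfrac2\pi\Im z\,\log(1/|z|)+O(|z|).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{app:upper}
\emph{Step 1: pointwise bounds.} Let $|x|=O(\sqrt L)$. On the cube $x+[0,1]^d$, let $\Phi(y)$ be the integral of $F$ over the box with corners $x$ and $y$. Lemma~\ref{lem:basic} gives $S\le e^{O(\sqrt L)}S(x)$ on this cube. Thus
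\[
|\Phi|\le\Delta:=e^{o(L)}\{e^{-\beta L}+e^{-L/2}S(x)^{1/2}\},
\]
and we may assume $\Delta\ge e^{-\beta L}$. All derivatives of $\Phi$ are bounded. The interpolation inequality between $C^0$ and $C^N$ on a cube gives $\|\Phi\|_{C^{d+1}}\le C_N\Delta^{1-(d+1)/N}$ for every $N>d+1$. Since $F=\partial_1\cdots\partial_d\Phi$ and $N$ is arbitrary,
\begin{equation}\label{eq:point}
|F(x)|+|\nabla F(x)|\le e^{o(L)}\{e^{-\beta L}+e^{-L/2}S(x)^{1/2}\}
\end{equation}
uniformly on every ball of radius $O(\sqrt L)$.

\emph{Step 2: passing to a profile.} For large $C_1$, the region $|x|>C_1\sqrt L$ contributes at most $e^{-2L}$ to the integral in Lemma~\ref{lem:basic}. Since $r(\beta)\le1$, it suffices to prove
\begin{equation}\label{eq:goal}
\limsup L^{-1}\log\{G(x_L)^2/S(x_L)\}\le-r(\beta)
\end{equation}
whenever $|x_L|\le C_1\sqrt L$ and $G$ is $F$ or one of its first partial derivatives. Pass to a subsequence that attains the limit superior and on which $|x_L|^2/(2L)\to D$.

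Let $\bar\pi$ be the prior of $S$. For $\F_\sg$, define
\[
U_L(\zeta)=\frac1L\log\Big|\frac G\phi(\zeta x_L)\Big|,\qquad w_L(\xi)=\frac1L\log\frac S\phi(\xi x_L).
\]
For $\F_\het$, define
\[
U_L(\zeta)=\frac1L\max_\pm\log\Big|\frac G\phi(\pm\sqrt\zeta\,x_L)\Big|,\qquad
w_L(\xi)=\frac1L\log\int e^{\xi x_L^\top(I_d-\Sigma^{-1})x_L/2}\,d\bar\pi .
\]
In both cases $U_L$ is subharmonic (in the second, the singularity at $0$ is removable) and $w_L$ is convex. Locally uniformly,
\[
U_L(\zeta)\le w_L(\Re\zeta)+o(1),\qquad w_L\le\rho D\kappa+o(1),\qquad w_L\ge-o(1)\ \text{ on }\X .
\]
For $\F_\sg$, this follows from \eqref{eq:env} and $|(G/\phi)(z)|\le C(1+|z|)(S/\phi)(\Re z)$. The latter uses the posterior mean bound in the proof of Lemma~\ref{lem:basic}. For $\F_\het$, it follows from $0\preceq I_d-\Sigma^{-1}\preceq\rho I_d$ and
\[
\Big|\frac{\phi_{\theta,\Sigma}}{\phi}(\pm\sqrt\zeta\,x_L)\Big|=\exp\Big\{\tfrac12\Re\zeta\;x_L^\top(I_d-\Sigma^{-1})x_L+O(\sqrt L)\Big\}.
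\]
A derivative contributes only a factor $O(\sqrt L)$.

Along a further subsequence, $w_L$ converges locally uniformly. Let $w$ be the positive part of its limit, and let $U$ be the regularized $\limsup U_L$. Then $(U,w,D)$ is a profile.

At the real points corresponding to $\xi\in\X$, we have $L^{-1}\log\phi\to-D\kappa(\xi)$ and $L^{-1}\log S\to s(\xi)$, locally uniformly. So \eqref{eq:point} and Lemma~\ref{lem:limit} show that the profile is $\beta$-admissible. The left side of \eqref{eq:goal} is at most $2u(1)-s(1)=-\ell\le-r(\beta)$. \qed

\subsection{Proof of Theorem~\ref{thm:het}}\label{app:het}
We first construct the extremal functions. Write $z=x+iy$. For $0<k<1$ and $0\le q<k$, put
\[
R(p)=\sqrt{(1-p^2)(k^2-p^2)},\qquad c_{k,q}=\int_0^k\frac{p^2-q^2}{R(p)}\,dp,\qquad I=[-1,-q^2/k].
\]
The substitution $p=k\operatorname{sn}t$ turns $dp/R$ into $dt$. In particular, $\int_0^kdp/R=K$ and $c_{k,0}=K-E$.

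\begin{lemma}\label{lem:V}
There are continuous functions $V=V_{k,q}$ and $W$ on $\C$ with the following properties.
\begin{enumerate}
\item $V$ is subharmonic and $V\le(1-k)x_+$. On $[-1,\infty)$ we have $V\le x-c_{k,q}$, with equality on $I$.
\item $V(0)=-\int_q^k(p^2-q^2)\,dp/R$ and $W(0)=K^{-1}\int_q^kdp/R$.
\item Let $\lambda\ge0$. If $U$ is subharmonic, $U\le c_0+\lambda(1-k)x_+$ on $\C$, and $U\le\lambda(x-c_{k,q})+c_1$ on $I$, then
\[
U\le\lambda V+c_1W+c_0(1-W).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi=\{\Re p>0\}\setminus[k,1]$. The map $m=\sqrt{(k^2-p^2)/(1-p^2)}$ is a conformal involution of $\Pi$ that exchanges the imaginary axis and the slit. Extend $R$ to $\Pi$ by $R=(1-p^2)m$, and put
\[
z(p)=\frac{p^2-q^2}{R(p)}=\frac1{1-k^2}\Big(\frac{k^2-q^2}{m}-(1-q^2)m\Big).
\]
As a function of $m$, this is a Joukowski map. It sends the right half-plane conformally onto $\C\setminus J$, where $J=\{iy:|y|\ge y_0\}$ for some $y_0>0$, and it sends $[k,1]$ onto $I$.

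Hence $z$ maps $\Pi$ conformally onto $\Omega=\C\setminus(I\cup J)$, preserving the upper half-plane. The imaginary $p$-axis corresponds to $I$, the slit corresponds to $J$, and $z(q)=0$. Define
\[
V=\Re\Big\{(1-p)z+\int_k^pz(p')\,dp'\Big\},\qquad W=\frac1K\Re\int_p^k\frac{dp'}{R(p')}.
\]
The radical $R$ is purely imaginary on both sides of the slit. So $V$ and $W$ are single-valued, harmonic in $\Omega$, and zero on $J$. On the imaginary $p$-axis, $R$ and $z$ are real, so $V=x-c_{k,q}$ and $W=1$ on $I$. Continuity at $z=-1$ follows from $z+1=O(p^{-2})$. Part 2 is immediate.

As $z\to\infty$, we have $p=k+O(z^{-2})$ in the right half-plane and $p=1+O(z^{-2})$ in the left. Therefore $V-(1-k)x_+\to0$. In part 3, the difference of the two sides is thus subharmonic and bounded above in $\Omega$, and nonpositive on $I\cup J$. The extended maximum principle proves part 3.

For part 1, note that $V$ is even in $y$ and $V_x-iV_y=1-p$. Thus $V_y=\Im p>0$ in the upper half of $\Omega$. Letting $y\to\infty$ gives $V\le(1-k)x_+$. Also $V_x\le1$, which gives the bound on $[-1,\infty)$.

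It remains to check subharmonicity on $I\cup J$. Across $I$, the derivative $V_y$ jumps upward. At an interior point of $J$, the right side corresponds to the smaller value of $|m|$. Since $p^2=(k^2+|m|^2)/(1+|m|^2)$ there, it corresponds to the smaller $p$, and $V_x$ jumps upward. The four endpoints are removable by continuity.
\end{proof}

Take $k=1/b$. The function $t/K+Z(t)$ is strictly concave on $[0,K]$, with endpoint values $0$ and $1$. So it equals $1/2$ at exactly one point $t_0$, and $\gamma_0=1-t_0/K$ is the unique root of \eqref{eq:zeta}. Since $Z>0$ on $(0,K)$, we have $\gamma_0>1/2$.

Choose $q=k\operatorname{sn}t_0$ and write $c=c_{k,q}$. Then $W(0)=\gamma_0$. The terms in $q^2$ cancel in $V(0)+\gamma_0c$, leaving
\[
V(0)+\gamma_0c=\gamma_0\int_0^Kk^2\operatorname{sn}^2-\int_{t_0}^Kk^2\operatorname{sn}^2=-Z(t_0)=\tfrac12-\gamma_0 .
\]
That is,
\begin{equation}\label{eq:bal}
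V(0)+\gamma_0(1+c)=\tfrac12 .
\end{equation}
Since $V(0)\le0$, this also shows $1+c>0$.

Consider a profile with $u\le-T$, and put $z=\zeta-1$. The slopes of $w$ lie in $[0,\rho D]$, so $U\le w(1)+D(1-k)x_+$. On $I$ we have $U\le D(x-c)+D(1+c)-T$. Lemma~\ref{lem:V} and \eqref{eq:bal} give
\[
U(\zeta=1)\le D/2-\gamma_0T+(1-\gamma_0)w(1).
\]
Hence $\ell\ge2\gamma_0T+(2\gamma_0-1)w(1)\ge2\gamma_0T$. Equality holds for the profile
\begin{equation}\label{eq:ext}
U(\zeta)=DV(\zeta-1),\qquad w(\xi)=\rho D(\xi-1)_+,\qquad T=D(1+c).
\end{equation}
By \eqref{eq:hom}, $\gamma=\gamma_0$, and Theorem~\ref{thm:red} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sg}}\label{app:sg}
Given \eqref{eq:dimfree} and Theorem~\ref{thm:red}, only parts 1--3 remain. If $\sigma\ge1$, then $\rho\ge1/2$. The profile $(2\Re\zeta-2,\ 2(\xi-1)_+,\ 1)$ has $u\le-1$ and $\ell=1$, so $\gamma=1/2$. From now on let $\sigma<1$ and $\eta:=2-4\rho\in(0,2)$. Note that $\eta\asymp1-\sigma$.

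\emph{Normalization.} In \eqref{eq:hom}, replace $(U,w)$ by $(U-w(1),(w-w(1))_+)$. This adds $w(1)$ to both $\ell$ and $T$. As $\ell\ge T$, the ratio does not increase. So we may assume $w(1)=0$. By convexity we may then enlarge $w$ to
\begin{equation}\label{eq:wmax}
w(\xi)=\begin{cases}4\rho D(\xi-1)_+,&0\le\xi\le2,\\ \rho D\xi^2,&\text{otherwise}.\end{cases}
\end{equation}
If $D=0$, then $\ell\ge2T$. Otherwise we may scale to $D=1$.

\emph{Lower bound on $\gamma-1/2$.} Put $\Delta=T-1$ and $Y(z)=U(1+z)-\Delta_-$. Then $Y\le4\rho x_+$ for $|x|\le1$, and $Y(x)\le2x+x^2$ on $\R$. On the boundary of the quarter disc $\{|z|<1,\ x<0<y\}$, these bounds give $Y-2x\le2|z|^2$. Hence $Y\le2x+2\Lambda(-z^2)$ inside it, and the reflected bound holds in the lower quarter disc.

Average over the circle $|z|=r_0\le1/2$ and use \eqref{eq:Lambda}:
\[
Y(0)\le-\eta r_0/\pi+Cr_0^2\log(1/r_0).
\]
Taking $r_0=c\eta/\log(4/\eta)$ with a small absolute constant $c$ gives $Y(0)\le-c_0$, where $c_0\asymp\eta^2/\log(4/\eta)$.

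Now $\ell-T=-2U(1)-\Delta$. The bound $U(1)\le\min(0,-\Delta)$ gives $\ell-T\ge|\Delta|$. The bound $U(1)\le\Delta_--c_0$ gives $\ell-T\ge2c_0-|\Delta|$. Therefore
\[
\frac\ell T-1\ge\frac{\max(|\Delta|,c_0)}{1+|\Delta|}\ge\frac{c_0}{1+c_0}.
\]
This proves part 1 and the lower bound in part 2.

\emph{Upper bound on $\gamma-1/2$.} By Lemma~\ref{lem:V}, $Y_k:=V_{k,0}-(1-k)x$ is subharmonic. It satisfies $Y_k\le x_-$ on $\C$ and $Y_k(x)\le kx$ on $[-1,0]$. Also $Y_k(0)=E-K\ge-Ck^2$ for $k\le1/2$. For small $\eta$, set
\[
N=\Big\lfloor\log_2\frac1{2\eta}\Big\rfloor,\qquad a_j=2^{-j},\qquad k_j=\frac{4\eta}{Na_j}\le\frac12,\qquad Y(z)=\frac14\sum_{j=1}^Na_j^2\,Y_{k_j}(z/a_j).
\]
Then $Y\le x_-/4$ and $Y(0)\ge-C\eta^2/N$. On $[-a_N,0]$ we have $Y\le\eta x$. For real $x<-a_N\le-2\eta$, only terms with $a_j<|x|$ can be positive, so $Y\le x^2/2\le\eta x+x^2$. Thus $Y(x)\le\eta x+x^2$ on all of $\R$.

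Take $U(1+z)=Y(z)+4\rho x$, $w=4\rho(\xi-1)_+$ and $D=1$. This is a profile with $u\le-1$ and $\ell\le1+C\eta^2/N$, which proves part 2.

\emph{Part 3.} The following profile is modelled on the Hermite function perturbations of \citet{kim}. Let $\alpha_1=\artanh(1/\tau)$, fix $\alpha_0\in(0,\alpha_1)$, and put $a=1/\cosh\alpha_0$. Write $\zeta=x+iy=a\cosh\psi$ with $\psi=\alpha+i\vartheta$ and $\alpha\ge0$. Define
\[
V(\zeta)=\Re\zeta^2-\frac{a^2}\tau\Re(\alpha_1-\psi+\sinh\psi\cosh\psi)\quad\text{for }\alpha\le\alpha_1,
\]
and $V=\rho x^2$ outside this ellipse. Inside it,
\[
V-\rho x^2=\frac{a^2}\tau\{e_1(\alpha)\cos^2\vartheta+e_2(\alpha)\sin^2\vartheta\},
\]
where $e_1(\alpha_1)=e_2(\alpha_1)=0$ and
\[
e_1'=2\sinh\alpha\cosh\alpha\,(1/\tau-\tanh\alpha),\qquad e_2'=2\cosh^2\alpha\,(1-\tau\tanh\alpha).
\]
Both derivatives are nonnegative and vanish at $\alpha_1$. So $V\le\rho x^2$, and $V$ is $C^1$ across the ellipse. On $[-a,a]$ we have $\partial_\alpha V=a^2(1-\cos2\vartheta)/\tau\ge0$. Hence $V$ is subharmonic.

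Put $T_0=a^2\alpha_1/\tau$. Then $V-x^2\le-T_0$ on $\R$, with equality on $[-a,a]$, and
\[
V(1)=1-\tau^{-1}\tanh\alpha_0-T_0(1-\alpha_0/\alpha_1).
\]
If $\tanh\alpha_0=1/(2\tau)$, the profile $(V,\rho\xi^2,1)$ has cost $2T_0(1-\alpha_0/\alpha_1)$. This is the upper bound on $\gamma$.

For the lower bound, take $\tanh\alpha_0=\tau/2<1/\tau$. Any profile with $u\le-T$ satisfies
\[
U\le DV+(DT_0-T)(1-\alpha/\alpha_1)
\]
on the segment and on the ellipse, hence between them. At $\zeta=1$ this reads $U(1)\le D/2-T(1-\alpha_0/\alpha_1)$. So $\ell\ge2T(1-\alpha_0/\alpha_1)$. \qed

\section{Proof of the Sharpness}\label{app:real}
We prove Proposition~\ref{prop:real}. It suffices to treat $d=1$, since both mixtures can be multiplied by a standard Gaussian density in the other coordinates. Replacing $U$ by $\max\{U(\zeta),U(\bar\zeta)\}$, we assume that $U$ is symmetric. Put
\[
\bar w=w+\delta\kappa,\qquad\bar D=D+2\delta/\rho,\qquad\bar s=\bar w-\bar D\kappa .
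\]
Then $(U,\bar w,\bar D)$ is $\beta$-admissible, and $\bar w\le(\rho\bar D-\delta)\kappa$. Let $x_0=\sqrt{2\bar DL}$. Set $\zeta(x)=x/x_0$ for $\F_\sg$ and $\zeta(x)=x^2/x_0^2$ for $\F_\het$. In both cases $\phi(x)=\phi(0)e^{-L\bar D\kappa(\zeta(x))}$.

\emph{Step 1: an entire function.} We use the theorem of \citet{ot} on $\C$ in the following form. There is an absolute constant $C$ such that, for every subharmonic $\psi$ with $\psi(1)>-\infty$, some entire $G$ satisfies
\[
G(1)=e^{\psi(1)/2},\qquad\int_\C\frac{|G|^2e^{-\psi}}{(1+|\zeta-1|^2)^2}\le C .
\]
Take $\psi=2LU$. Averaging $G(\zeta)$ with $\overline{G(\bar\zeta)}$, we may assume that $G$ is real on $\R$. Define
\[
G_1(\zeta)=G(\zeta)\Big(\zeta-1-\frac1L\Big)^2\Big(\frac{e^\zeta-1}\zeta\Big)^8,\qquad
h(x)=\frac d{dx}\big\{x\phi(x)G_1(\zeta(x))\big\}=\phi(x)\,a(\zeta(x)).
\]
Here $a=(1-x_0^2\zeta^2)G_1+\zeta G_1'$ for $\F_\sg$, and $a=(1-x_0^2\zeta)G_1+2\zeta G_1'$ for $\F_\het$.

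Apply the mean value inequality and Cauchy's estimate on discs of radius $1/L$. For large $L$,
\begin{equation}\label{eq:a}
|a(\zeta)|\le\frac{L^C}{(1+|\zeta|)^2}\exp\Big\{8(\Re\zeta)_++L\max_{|\zeta'-\zeta|\le2/L}U(\zeta')\Big\}
\le\frac{L^{C'}e^{L\bar w(\Re\zeta)}}{(1+|\zeta|)^2}.
\end{equation}
The last step uses $Lw(\xi\pm2/L)\le Lw(\xi)+C(1+\kappa(\xi))$, which follows from convexity and $0\le w\le\rho D\kappa$. In particular $x\phi(x)G_1(\zeta(x))\to0$ at infinity, so $\int h=0$.

\emph{Step 2: the priors.} By \eqref{eq:a}, the real function
\[
m(t)=\frac L{2\pi i}\int_{\Re\zeta=\xi}a(\zeta)e^{-Lt\zeta}\,d\zeta
\]
does not depend on $\xi$. Optimizing over $\xi$ gives $|m(t)|\le L^Ce^{-L\bar w^*(t)}$, where $\bar w^*\ge0$ is the Legendre transform of $\bar w$. Fourier inversion gives $a(\zeta)=\int e^{Lt\zeta}m(t)\,dt$. Define
\[
f_0(x)=(1-\lambda)\phi(x)+e^{-\delta L}\phi(x)\int e^{Lt\zeta(x)-L\bar w^*(t)}\,dt,\qquad f_1=f_0+e^{-2\delta L}h,
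\]
where $\lambda$ makes $f_0$ integrate to one.

For $\F_\het$, the function $\bar w^*$ is infinite off $[0,\rho\bar D]$. On that interval, $\phi(x)e^{Lt\zeta(x)}=\sqrt v\,\phi_{0,v}(x)$ with $v=(1-t/\bar D)^{-1}\in[1,b]$.

For $\F_\sg$, we have $\phi(x)e^{Lt\zeta(x)}=e^{\theta^2/2}\phi(x-\theta)$ with $\theta=Lt/x_0$. Moreover,
\[
\int e^{\theta^2/2+\theta^2/(2\sigma^2)-L\bar w^*(t)}\,dt\le\int\exp\Big\{\frac{Lt^2}{4\rho\bar D}-\frac{Lt^2}{4(\rho\bar D-\delta)}\Big\}dt=O(1).
\]
In both cases $\lambda=O(e^{-\delta L})$. For large $L$ we have $e^{-2\delta L}|m|\le\frac12e^{-\delta L-L\bar w^*}$. Hence $f_0,f_1\in\F$, $f_0\ge\phi/2$ and $f_0/2\le f_1\le2f_0$.

\emph{Step 3: the decomposition.} Write $\xi=\zeta(x)$. The following bounds hold locally uniformly in $\xi\in\X$. Laplace's method and $\bar w^{**}=\bar w\geq0$ give
\begin{equation}\label{eq:f0}
\bar s(\xi)-\delta-o(1)\le L^{-1}\log f_0(x)\le\bar s(\xi)+o(1).
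\end{equation}
The first bound in \eqref{eq:a}, upper semicontinuity of $U$, and admissibility give
\[
L^{-1}\log|h(x)|\le\max\{-\beta,(\bar s(\xi)-1)/2\}+o(1).
\]
Globally, \eqref{eq:a} gives $|h(x)|\le L^Ce^{-L(1-\rho)\bar D\kappa(\xi)}$, so large $|\xi|$ contribute negligibly.

Let $F_2$ be the restriction of $f_1-f_0$ to the set where $\bar s(\xi)>1-2\beta$. This set is bounded in $\xi$. Let $F_1$ be the remainder. Then
\[
\int|F_1|\le e^{-(\beta+2\delta)L+o(L)},\qquad\int F_2^2/f_0\le e^{-(1+3\delta)L+o(L)} .
\]

\emph{Step 4: the divergences.} The interval $\mathcal I=\{x>0:1\le\zeta(x)\le1+1/L\}$ has length of order $L^{-1/2}$. The double zero of $G_1$ makes both $h$ and its displayed primitive vanish at the right endpoint. Thus
\[
\int_{\mathcal I}|h|\ge x_0\phi(x_0)|G_1(1)|=e^{L(U(1)-\bar D)+o(L)} .
\]
By \eqref{eq:f0}, $f_0=e^{L(s(1)+O(\delta))}$ on $\mathcal I$. Cauchy--Schwarz gives
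\[
H^2(f_0,f_1)\gtrsim\Big(\int_{\mathcal I}|f_1-f_0|\Big)^2\Big/\int_{\mathcal I}f_0\ge e^{-(\ell+C\delta)L},
\]
and $\KL\ge2H^2$.

Finally, $\varphi=\log(f_1/f_0)$ vanishes at the right endpoint, and $|\varphi|\ge|f_1-f_0|/(2f_0)$. Therefore
\[
\FI(f_0\|f_1)\ge|\mathcal I|^{-1}\min_{\mathcal I}f_0\cdot\max_{\mathcal I}\varphi^2\ge e^{-(\ell+C\delta)L}. \qquad\qed
\]

\section{Proof of the Applications}\label{app:app}

\subsection{Proof of Theorem~\ref{thm:minimax}}
Throughout, $L=\log n$ and $\epsilon=n^{-\beta}$.

\emph{Upper bound.} Every $f\in\F$ is within $C/n$ of $\F_n$ in total variation. For $\F_\het$, move each parameter to a nearest point of the net. For $\F_\sg$, round coordinates toward zero and move points outside the cube to $0$. This preserves the moment constraint.

The Chernoff bound, together with $\KL\ge2H^2$ for Bernoulli laws, shows that
\[
\big|\sqrt{P_n(B)}-\sqrt{P(B)}\big|\le\tau_n\quad\text{for all }B\in\mathcal B_n,
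\]
except with probability $2|\mathcal B_n|e^{-n\tau_n^2}=o(1/n)$. The exceptional event is negligible because $\mathsf D$ is bounded on $\F\times\F$.

On the good event, $|P(B)-P_n(B)|\le2\tau_n\sqrt{P_n(B)}+\tau_n^2$. So the minimum in \eqref{eq:lp} is at most $\epsilon+\tau_n^2+C/n$. Using $P(B)\le\epsilon+\int_Bf$, we obtain
\[
\Big|\int_B(\hat f-f)\Big|\le C\Big\{\epsilon+\tau_n^2+\tau_n\Big(\int_Bf\Big)^{1/2}\Big\}.
\]
Any box differs from a grid box by a set of mass $O(1/n)$ under both $f$ and $\hat f$, so this bound extends to all boxes. It is \eqref{eq:box} with $\min(\beta,1)$ in place of $\beta$. By \eqref{eq:trivial}, $r(\min(\beta,1))=r(\beta)$. Proposition~\ref{prop:upper} applies to any sequence of pairs satisfying this bound, and so gives the risk bound uniformly in $f$ and $Q$.

\emph{Lower bound.} Take $f_0,f_1,F_1,F_2$ from Proposition~\ref{prop:real}. Since $\int|F_1|\le\epsilon$, there are $c_0,c_1\in[0,1]$ for which
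\[
q_0=\frac{1-\epsilon}\epsilon(F_1)_++c_0\phi,\qquad q_1=\frac{1-\epsilon}\epsilon(F_1)_-+c_1\phi
\]
are probability densities. The contaminated densities $p_i=(1-\epsilon)f_i+\epsilon q_i$ satisfy
\[
p_1-p_0=(1-\epsilon)\Big(F_2-\phi\int F_2\Big).
\]
Since $p_0\ge(1-\epsilon)f_0$ and $f_0\ge\phi/2$,
\[
\chi^2(p_1\|p_0)\le6\int F_2^2/f_0=o(1/n).
\]
The two laws of the sample therefore have total variation distance $o(1)$.

For any estimate, the two squared Hellinger losses sum to at least $H^2(f_0,f_1)/2$, and the same follows for $\KL$. For any vector field, the two Fisher losses sum to at least $\FI(f_0\|f_1)/4$, because $f_1\ge f_0/2$. Le Cam's two-point argument gives $\mathcal R_n(\epsilon)\gtrsim n^{-\ell-C\delta}$. Let $\ell\downarrow r(\beta)$ and $\delta\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{thm:inter}}
\emph{Part 1.} By \eqref{eq:trivial}, we may assume $\beta>1/2$. Regard $U$ as a function of $t=D\zeta$, and put
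\[
m(t)=\max\{t-\beta,\ (t-1)/2\},\qquad t_1=2\beta-1,\qquad t_*=2\beta_*-1=\frac1{1+c_{k_*,0}},
\]
where $c_{0,0}:=0$. The corner of $m$ is at $(t_1,\beta-1)$. If $D>0$ and a subharmonic $U$ satisfies
\begin{equation}\label{eq:suff}
U(t)\le\rho(\Re t-D)_+\ \text{ on }\C,\qquad U\le m\ \text{ on }[0,\infty),
\end{equation}
then it defines a $\beta$-admissible profile of cost $D-2U(D)$.

\emph{(a) $r(\beta)<2\gamma\beta$.} Let $(U_0,D_0)$ be the extremal \eqref{eq:ext} with $T=\beta-\delta$, written in the variable $t$. Put $U(t)=U_0(t-\delta)$ and $D=D_0+\delta$. Then $U(t)\le t-\beta$ for $t\ge\delta$. By continuity of $V$, on $[0,\delta]$ we have $U=-\beta+o(1)<-1/2\le m$ as $\delta\downarrow0$. So \eqref{eq:suff} holds for small $\delta$, and the cost is $2\gamma\beta-(2\gamma-1)\delta$.

\emph{(b) $r(\beta)<1$ for $\beta<\beta_*$.} For $\lambda\in(1/2,1)$, set
\[
k=(1-\rho/\lambda)_+,\qquad D=\frac{t_1+(1-\beta)/\lambda}{1+c_{k,0}},\qquad U(t)=\lambda D\,V_{k,0}(t/D-1),
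\]
with the convention $V_{0,0}(z)=\Re z$. By Lemma~\ref{lem:V}, $U$ satisfies the first condition in \eqref{eq:suff}. On $[0,\infty)$ it also satisfies
\[
U(t)\le\lambda(t-t_1)+\beta-1\le m(t),
\]
with equality in the first inequality at $t=D$. The cost is $1-(2\lambda-1)(D-t_1)$. As $\lambda\downarrow1/2$, we have $D\to t_*>t_1$, so the cost is eventually below $1$.

\emph{(c) $r(\beta)=1$ for $\beta\ge\beta_*$.} Take any admissible profile. If $D=0$, then $u(1)\le-1/2$ and $\ell\ge1$. Otherwise, let $h$ be the value of $w$ at $\xi=1$. Put $\tilde U(t)=U(t+h)-h$ and $t_0=D-h>0$. Since $w$ is nondecreasing with slope at most $\rho$ in the variable $t$,
\[
\tilde U(t)\le\rho(\Re t-t_0)_+,\qquad\tilde U\le m\ \text{ on }[0,t_0],\qquad\ell=t_0-2\tilde U(t_0).
\]
If $t_0\le t_1$, then $\ell\ge t_0-2m(t_0)=1$. Suppose instead that $t_0>t_1\ge t_*$. If $b\ge2$, then $\ell\ge t_0>t_*=1$. If $b<2$, then
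\[
2\tilde U(t)\le(1-k_*)(\Re t-t_*)_+\ \text{ on }\C,\qquad2\tilde U(t)\le t-1\ \text{ on }[0,t_*].
\]
Parts 3 and 1 of Lemma~\ref{lem:V}, with $q=0$, give
\[
2\tilde U(t)\le t_*V_{k_*,0}(t/t_*-1)\le t-1\qquad(t\ge0).
\]
Again $\ell\ge1$.

\medskip
\emph{Part 2.} For $\sigma\ge1$, use \eqref{eq:trivial} and $\gamma=1/2$. Let $\sigma<1$ and $\beta=1/(2\gamma)\in(1/2,1)$. Subtracting a constant from $U$ shows that $r$ is Lipschitz, so it suffices to prove $r(\beta)<1$.

The infimum in \eqref{eq:hom} is attained. Indeed, take a minimizing sequence with $T=\beta$ and $w$ as in \eqref{eq:wmax}. Then $D\le\ell$ is bounded, and Lemma~\ref{lem:limit} applies along a subsequence. We obtain a profile with $u\le-\beta$, $\ell=1$ and $w$ as in \eqref{eq:wmax}. It has $D>0$, since otherwise $\ell\ge2\beta>1$.

For real $\xi\ne0$, the dilation $(U(\xi\,\cdot),w(\xi\,\cdot),D\xi^2)$ is also a profile with $u\le-\beta$. Hence $s(\xi)-2u(\xi)\ge1$. This also holds at $\xi=0$, because $\beta>1/2$. So
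\begin{equation}\label{eq:min}
u\le\min\{-\beta,(s-1)/2\}\quad\text{on }\R .
\end{equation}
As $\rho<1/2$, the function $s$ decreases strictly from $0$ to $-\infty$ on either side of the origin. The two terms in \eqref{eq:min} therefore agree at exactly two points $\xi_1,\xi_2$.

Neither point equals $1$. Otherwise, equality would hold in \eqref{eq:min} at a concave corner of the right side. We would then have $U(1+x)\le U(1)+c_1x-c_2|x|$ for small real $x$, with $c_2>0$. Comparison with $\Lambda$ in two small half-discs, together with \eqref{eq:Lambda}, would give
\[
U(1+z)\le U(1)-\tfrac{2c_2}\pi|y|\log(1/|z|)+O(|z|).
\]
This contradicts the mean value inequality.

Now define
\[
U'(\zeta)=2\rho D\log\Big|\Big(\frac{e^{\zeta-1}-1}{\zeta-1}\Big)^2(\zeta-\xi_1)(\zeta-\xi_2)\Big|-C .
\]
For large $C$ we have $U'\le4\rho D(\Re\zeta-1)_+\le w(\Re\zeta)$. Thus $(U',w,D)$ is a profile. Its cost $\ell'$ is finite, and $u'\to-\infty$ at $\xi_1$ and $\xi_2$. Fix $\lambda\in(0,1)$ with $\lambda\ell'<1$, and consider
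\[
(1-\delta)(U,w,D)+\delta\lambda(U',w,D).
\]
Its cost is less than $1$, and its function $s$ is at least the original one. It remains to check that
\[
(1-\delta)u+\delta\lambda u'\le\mu:=\max\{-\beta,(s-1)/2\}.
\]
On a fixed neighbourhood of $\{\xi_1,\xi_2\}$ we have $\lambda u'\le-1$, so the left side is at most $-\beta$. Off this neighbourhood, \eqref{eq:min} gives $u\le\mu-c$ for some $c>0$. Since $u'\le0$ and $\mu\ge-\beta$, the left side is at most $\mu+\delta\beta-(1-\delta)c$, which is at most $\mu$ for small $\delta$. The combined profile is therefore admissible, and $r(\beta)<1$. \qed

\end{document}
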